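\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\Vs}{\mathcal V_\sigma}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\dn}{\partial_{\boldsymbol\nu}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Instantaneous separation in three dimensions]{Instantaneous separation in three dimensions for the equation and dynamic boundary condition of Cahn--Hilliard type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cahn--Hilliard equation with singular potentials and a dynamic boundary condition of Cahn--Hilliard type. In three dimensions, every weak solution is shown to separate instantaneously from the pure phases if the derivative of the bulk potential grows at least like $(1-|r|)^{-2/7}$. Without surface diffusion we also require the exponent $1/3$ on the boundary. The exponent $2/7$ is out of reach of the usual $H^1$ bound for the chemical potential, which stops at $1/3$, and we obtain it from a new weighted estimate. In two dimensions we reach the endpoint of the known growth condition. With no growth condition, and thus for the logarithmic potential, the times at which separation fails form a set of Hausdorff dimension at most $1/4$ in three dimensions ($1/3$ without surface diffusion) and $0$ in two.
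\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\boldsymbol\nu$. We are concerned with the Cahn--Hilliard equation
\begin{equation}\label{bulk}
\partial_tu=\Delta\mu,\qquad \mu=-\Delta u+\beta(u)+\pi(u)\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
together with the boundary conditions
\begin{equation}\label{surf}
\begin{cases}
\partial_tu_\Gamma+\dn\mu-\sigma\Delta_\Gamma\mu_\Gamma=0,\\
\mu_\Gamma=\dn u-\Delta_\Gamma u_\Gamma+\beta_\Gamma(u_\Gamma)+\pi_\Gamma(u_\Gamma)
\end{cases}\quad\text{on }(0,\infty)\times\Gamma,
\end{equation}
and $u(0)=u_0$. Here $u_\Gamma,\mu_\Gamma$ are the traces of $u,\mu$, and $\sigma\ge0$ measures surface diffusion. The functions $\beta,\beta_\Gamma$ increase on $(-1,1)$ and are unbounded at both ends, while $\pi,\pi_\Gamma$ are Lipschitz. The system describes a binary mixture that exchanges mass with a wall, and it dissipates the free energy
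\[
E(u)=\int_\Omega\Big(\tfrac12|\nabla u|^2+\widehat\beta(u)+\widehat\pi(u)\Big)dx+\int_\Gamma\Big(\tfrac12|\nabla_\Gamma u_\Gamma|^2+\widehat\beta_\Gamma(u_\Gamma)+\widehat\pi_\Gamma(u_\Gamma)\Big)d\Gamma,
\]
where a hat denotes the primitive vanishing at $0$. The standard examples are the logarithmic nonlinearity $\beta(r)=\ln\frac{1+r}{1-r}$ and the algebraic one, $\beta(r)=(1-r)^{-p}-(1+r)^{-p}$ with $0<p<1$. A solution separates \emph{instantaneously} if it keeps a positive distance from $\pm1$ on every interval $[\eta,\infty)$, $\eta>0$. It separates \emph{eventually} if this holds for some $\eta$.

Well-posedness is due to Colli and Fukao \cite{CF}. Fukao and Wu \cite{FW} proved eventual separation for $n=2,3$, following the dynamical approach of \cite{AW}. They also proved instantaneous separation when $n=2$, $\sigma>0$ and $\beta'\le e^{c_0|\beta|+c_0}$. Lv and Wu \cite{LW}, adapting the De Giorgi iteration of Gal and Poiatti \cite{GP}, extended the latter result to $\sigma\ge0$ and $|\beta(r)|\gtrsim|\ln(1-|r|)|^\kappa$ with $\kappa>1/2$. For $n=3$ these papers give eventual separation only.

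Under Neumann conditions, instantaneous separation in three dimensions is known for sufficiently strong algebraic singularities. Miranville and Zelik \cite{MZ04} cover $p\ge1$, and Londen and Petzeltov\'a \cite{LP} lowered the exponent to $p>3/7$ (we quote this value from memory, and nothing below depends on it). The logarithmic case is settled for the nonlocal equation \cite{Po}, but is open for the local one. There is a natural barrier at $p=1/3$. For $p<1/3$ the function $u=1-|x|^{2/(1+p)}$ touches $1$, although $-\Delta u+\beta(u)$ is in $H^1$ near $0\in\mathbb R^3$. Hence the bound $\mu\in L^\infty(H^1)$ and the elliptic equation for $u$ cannot give separation below $1/3$.

We obtain the following results.
\begin{itemize}
\item[(I)] \emph{Instantaneous separation} (Theorem \ref{sep}). For $n=3$ it holds for all $p\ge2/7$, provided that $\beta_\Gamma$ has exponent at least $1/3$ when $\sigma=0$. As far as we know, this is the first result below the barrier $1/3$ for the local equation with any boundary condition. For $n=2$ we obtain an integral criterion that includes the endpoint $\kappa=1/2$.
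\item[(II)] \emph{Exceptional times} (Theorem \ref{times}). With no growth condition, the times at which $u$ touches $\pm1$ form a closed set of Hausdorff dimension $0$ if $n=2$. If $n=3$, the dimension is at most $1/4$ for $\sigma>0$ and at most $1/3$ for $\sigma=0$.
\end{itemize}
We do not prove instantaneous separation for the logarithmic potential in three dimensions. Result (II) is what we can show in that case.

The main step is a bound for $\nabla\mu$ with a weight that is singular in both space and time (Proposition \ref{weighted}). It uses only the convexity of $\widehat\beta$ and $\widehat\beta_\Gamma$. We average a two-time convexity inequality so that it becomes a Fourier multiplier inequality in the variable $-\ln(T-t)$, and compare the argument of the symbol with the numerical range of a weighted Dirichlet form. This is in the spirit of the Popov and Zames--Falb multipliers of control theory \cite{ZF}. Half a derivative in time for the velocity of a convex gradient flow goes back to Savar\'e \cite{Sa}. Power weights with Hardy's inequality are a classical tool for second order systems, see \cite{Ko} and, more recently, \cite{BF}. Result (II) is modelled on the Leray--Scheffer bound for the singular times of the Navier--Stokes equations.

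Section 2 contains the setting and the main results, and Section 3 the weighted estimate. Theorems \ref{sep} and \ref{times} are proved in Sections 4 and 5. Two elementary lemmas are left to the Appendix.

\section{Preliminaries and Main Results}

\subsection{Notation}
Let $\bH=L^2(\Omega)\times L^2(\Gamma)$, with inner product $(\cdot,\cdot)$. A function $z\in H^1(\Omega)$ is identified with the pair $(z,z_\Gamma)\in\bH$. We put
\[
\bV=\{z\in H^1(\Omega):z_\Gamma\in H^1(\Gamma)\},\qquad \Vs=\bV\ \text{ if }\sigma>0,\qquad\mathcal V_0=H^1(\Omega),
\]
\[
a_\sigma(z,\zeta)=\int_\Omega\nabla z\cdot\nabla\bar\zeta\,dx+\sigma\int_\Gamma\nabla_\Gamma z_\Gamma\cdot\nabla_\Gamma\bar\zeta_\Gamma\,d\Gamma,\qquad|z|_\sigma^2=a_\sigma(z,z).
\]
Complex values occur only through the Fourier transform. We write $\bb(u)=(\beta(u),\beta_\Gamma(u_\Gamma))$, and likewise $\bp(u)$. The mean of $f$ over a set $A$ is $\langle f\rangle_A$, and $u'=\partial_tu$.

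\subsection{The initial boundary value problem}
We work under the hypotheses of \cite{FW}.
\begin{itemize}
\item[(A1)] $\beta,\beta_\Gamma\in C^1(-1,1)$ vanish at $0$ and tend to $\pm\infty$ at $\pm1$. Their derivatives are convex and have a positive lower bound. Their primitives are continuous on $[-1,1]$.
\item[(A2)] $|\beta|\le c_1|\beta_\Gamma|+c_2$ for some $c_1,c_2>0$.
\item[(A3)] $\pi,\pi_\Gamma$ are Lipschitz with constant $L$.
\item[(A4)] $u_0\in\bV$, $|u_0|\le1$, and $m_0:=(|\Omega|+|\Gamma|)^{-1}(u_0,1)\in(-1,1)$.
\end{itemize}
Unless stated otherwise, constants depend only on $\Omega$, $\sigma$, the nonlinearities, $m_0$, an upper bound for $E(u_0)$, and a waiting time $\eta>0$. The next statement collects Proposition 2.1, Lemmas 3.2--3.5, Remark 3.1 and Theorem 2.1(1) of \cite{FW}.

\begin{proposition}\label{known}
Under {\rm(A1)--(A4)} there is a unique global weak solution. For a.e.\ $t>0$ it satisfies \eqref{bulk}--\eqref{surf}, and in particular
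\begin{alignat}{2}
(u',z)+a_\sigma(\mu,z)&=0&&\text{for all }z\in\Vs,\label{w1}\\
a_1(u,z)+(\bb(u)+\bp(u),z)&=(\mu,z)\qquad&&\text{for all }z\in\bV.\label{w2}
\end{alignat}
For every $\eta>0$ and a.e.\ $t\ge\eta$,
\begin{gather*}
\|u(t)\|_{H^2(\Omega)}+\|u_\Gamma(t)\|_{H^2(\Gamma)}+\|\mu(t)\|_{\Vs}+\|\beta(u(t))\|_{L^4(\Omega)}+\|\beta_\Gamma(u_\Gamma(t))\|_{L^2(\Gamma)}\le C,\\
\int_t^{t+1}\big(\|u'\|_{\bV}^2+\|\mu\|_{H^2(\Omega)}^2\big)ds\le C.
\end{gather*}
Moreover, $u$ separates eventually.
\end{proposition}

\subsection{Main results}

\begin{theorem}[Instantaneous separation]\label{sep}
Let $\sigma\ge0$ and let {\rm(A1)--(A4)} hold. Assume one of the following.
\begin{enumerate}
\item $n=3$ and
\begin{equation}\label{G3}
\liminf_{|r|\to1}\,(1-|r|)^{2/7}|\beta(r)|>0.
\end{equation}
If $\sigma=0$, assume also that $\liminf_{|r|\to1}(1-|r|)^{1/3}|\beta_\Gamma(r)|>0$.
\item $n=2$ and, for both signs,
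\begin{equation}\label{G2}
\int_0^{1/2}\frac{\beta(\pm(1-s))^2}{s\ln^2s}\,ds=\infty.
\end{equation}
\end{enumerate}
Then for every $\eta>0$ there is $\delta>0$, depending on $u_0$ only through $m_0$ and an upper bound for $E(u_0)$, such that
\[
\|u(t)\|_{C(\overline\Omega)}\le1-\delta\qquad\text{for all }t\ge\eta.
\]
\end{theorem}

\begin{theorem}[Exceptional times]\label{times}
Let $\sigma\ge0$ and let {\rm(A1)--(A4)} hold. The set $\mathcal T=\{t>0:\|u(t)\|_{C(\overline\Omega)}=1\}$ is bounded and closed in $(0,\infty)$. Its Hausdorff dimension is at most
\[
D=\begin{cases}0&\text{if }n=2,\\ 1/4&\text{if }n=3,\ \sigma>0,\\ 1/3&\text{if }n=3,\ \sigma=0.\end{cases}
\]
\end{theorem}

\begin{remark}
{\rm(1)} Condition \eqref{G2} holds if $|\beta(r)|\gtrsim|\ln(1-|r|)|^{1/2}$ near $\pm1$.

{\rm(2)} The interior part of the proof of Theorem \ref{sep}{\rm(1)} uses only \eqref{w1}, \eqref{w2} and the standard bounds above. With the surface terms deleted, it gives instantaneous separation under \eqref{G3} for the classical Cahn--Hilliard equation on the three-dimensional torus.
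\end{remark}

\section{Regularity of Global Weak Solutions}

\subsection{Spatial regularity and a two-time inequality}

\begin{lemma}\label{W24}
Put $g=\mu_\Gamma-\dn u-\pi_\Gamma(u_\Gamma)$. For a.e.\ $t\ge\eta$,
\[
\|g\|_{H^{1/2}(\Gamma)}+\|u\|_{W^{2,4}(\Omega)}+\|u_\Gamma\|_{W^{2,4}(\Gamma)}\le C,\qquad\|\beta_\Gamma(u_\Gamma)\|_{L^q(\Gamma)}\le\|g\|_{L^q(\Gamma)}\quad(2\le q<\infty).
\]
On $[\eta,\infty)\times\overline\Omega$, the function $u$ is uniformly Lipschitz in $x$ and uniformly H\"older in $t$.
\end{lemma}

\begin{proof}
The bound for $g$ follows from Proposition \ref{known} and the trace theorem. Test $-\Delta_\Gamma u_\Gamma+\beta_\Gamma(u_\Gamma)=g$ with $|\beta_\Gamma(u_k)|^{q-2}\beta_\Gamma(u_k)$, where $u_k$ is the truncation of $u_\Gamma$ at $\pm(1-1/k)$. The gradient term is nonnegative, and letting $k\to\infty$ gives the $L^q$ bound. Since $H^{1/2}(\Gamma)\subset L^4(\Gamma)$, we can bound $u_\Gamma$ in $W^{2,4}(\Gamma)$. As $\Delta u$ is bounded in $L^4(\Omega)$, Dirichlet regularity bounds $u$ in $W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. H\"older continuity in time follows by interpolation with the bound for $u'$.
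\end{proof}

Let $\omega$ be a positive Lipschitz function on $\overline\Omega$ that is constant near $\Gamma$. Define
\begin{equation}\label{J}
\begin{split}
J(s,t)={}&a_\sigma\big(\omega(\mu(t)-\mu(s)),\mu(t)\big)+a_1\big(u(t)-u(s),\omega u'(t)\big)\\
&+\big(\bp(u(t))-\bp(u(s)),\omega u'(t)\big).
\end{split}
\end{equation}

\begin{lemma}\label{twotime}
For a.e.\ $s>0$, all $T>s$ and all $N\ge0$,
\begin{equation}\label{JN}
\int_s^T(T-t)^NJ(s,t)\,dt\le0.
\end{equation}
\end{lemma}

\begin{proof}
Subtract \eqref{w2} at time $s$ from \eqref{w2} at time $t$, with $z=\omega u'(t)$. Then use \eqref{w1} at time $t$ with $z=\omega(\mu(t)-\mu(s))$. This gives
\[
J(s,t)=-\big(\bb(u(t))-\bb(u(s)),\omega u'(t)\big).
\]
By the chain rule for convex functionals \cite[Lemme 3.3]{Br}, $-\int_s^TJ\,dt$ equals
\[
\int_\Omega\omega\Big[\widehat\beta(u(T))-\widehat\beta(u(s))-\beta(u(s))(u(T)-u(s))\Big]dx
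\]
plus the analogous integral over $\Gamma$. Both are nonnegative by convexity. This is the case $N=0$. The case $N>0$ follows from it by integration by parts in $t$.
\end{proof}

\subsection{A weighted estimate for the chemical potential}
In this subsection $n=3$, and we fix
\[
b=0.24,\qquad\lambda=0.032,\qquad\varphi_0=\tfrac\pi2-0.244 .
\]
Note that $\arcsin b<0.2424$, so $\varphi_0<\arccos b$. No growth condition on $\beta$ or $\beta_\Gamma$ is needed here.

\begin{proposition}\label{weighted}
Let $T\ge\eta$, $h_0=\min\{\eta/3,1\}$, $0<d\le1$ and $B_{2d}(x_0)\subset\Omega$. Then
\begin{equation}\label{West}
\int_{T-h_0}^T\int_{B_d(x_0)}\frac{|\nabla\mu|^2}{(T-t)^{1-\lambda}\,|x-x_0|^{b}}\,dx\,dt\le C,
\end{equation}
where $C$ also depends on $d$, but not on $T$ or $x_0$.
\end{proposition}

We take $x_0=0$. For $0<\varepsilon<d$ let
\begin{equation}\label{omega}
\omega(x)=\big(\max\{\varepsilon,\min\{|x|,d\}\}\big)^{-b}.
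\end{equation}
Since $b<1/2$, the norms $\|\omega\|_{L^3(\Omega)}$ and $\|\nabla\omega\|_{L^2(\Omega)}$ are bounded independently of $\varepsilon$. The next lemma locates the numerical range of the weighted form.

\begin{lemma}\label{sector}
There are $\kappa,C>0$, independent of $\varepsilon$, such that for complex $f\in\Vs$ and $|\varphi|\le\varphi_0$,
\[
\Re\big(e^{i\varphi}a_\sigma(\omega f,f)\big)\ge\kappa\int_{B_d}\omega|\nabla f|^2dx-C\|f\|_{H^1(\Omega)}\|\nabla f\|_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
The contributions of $\Omega\setminus B_d$ and $\Gamma$ to $a_\sigma(\omega f,f)$ are real and nonnegative, so we may discard them. On $B_d$ put $v=\omega^{1/2}f$ and $X=\nabla\omega/(2\omega)$, so that $|X|\le b/(2|x|)$. With norms in $L^2(B_d)$,
\[
Q:=\int_{B_d}\nabla(\omega f)\cdot\nabla\bar f\,dx=\|\nabla v\|^2-\|vX\|^2+2i\Im\int_{B_d}vX\cdot\nabla\bar v\,dx .
\]
Let $A=\|\nabla v+vx/(2|x|^2)\|$ and $B=\|v/|x|\|$. Since $\operatorname{div}(x/|x|^2)=|x|^{-2}$ in $\mathbb R^3$,
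\[
\|\nabla v\|^2=A^2+\frac{B^2}4-\frac1{2d}\int_{\partial B_d}|v|^2 .
\]
Adding $\bar vx/(2|x|^2)$ to $\nabla\bar v$ does not change the imaginary part in $Q$. Hence
\[
\Re Q\ge A^2+\tfrac14(1-b^2)B^2-C\|f\|_{H^1(\Omega)}^2,\qquad|\Im Q|\le bAB .
\]
We have $A^2+\frac14(1-b^2)B^2\ge\sqrt{1-b^2}\,AB$, and $\sqrt{1-b^2}\cos\varphi_0>b\sin\varphi_0$. It follows that
\[
\Re(e^{i\varphi}Q)\ge\kappa'(A^2+B^2)-C\|f\|_{H^1(\Omega)}^2
\]
for some $\kappa'>0$. Also $\int_{B_d}\omega|\nabla f|^2=\|\nabla v-vX\|^2\le C(A^2+B^2)$. This proves the lemma with the error term $C\|f\|^2_{H^1(\Omega)}$.

Now apply this to $f-\langle f\rangle_\Omega$ and use Poincar\'e's inequality. Subtracting the mean changes the form by $\langle f\rangle_\Omega\int_\Omega\nabla\omega\cdot\nabla\bar f$, which is bounded by the stated error term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
\emph{Step 1: an inequality in frequency.} In this step $\omega$ is either $1$ or the weight \eqref{omega}. Choose $t_0\in(T-2h_0,T-h_0)$ such that \eqref{JN} holds for $s=t_0$ and $\mu^0:=\mu(t_0)$ satisfies $\|\mu^0\|_{H^2(\Omega)}+\|\mu^0\|_{\Vs}\le C$. For $t<t_0$ redefine $u(t)=u(t_0)$ and $\mu(t)=\mu^0$. Let $\chi$ be the indicator function of $\{t>t_0\}$. If the last $\mu(t)$ in the first term of \eqref{J} is replaced by $\chi\mu(t)$, then $J$ vanishes for $t<t_0$, and \eqref{JN} holds for a.e.\ $s\in(-\infty,T)$.

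Multiply \eqref{JN} by $(T-s)^{\lambda-2-N}$ and integrate over $s<T$. The double integral converges absolutely, because
\[
|J(s,t)|\le C_\omega\chi(t)\big(1+(T-s)^{1/2}\|u'(t)\|_{\bV}\big)\qquad\text{and}\qquad0<\lambda<\tfrac12 .
\]
Introduce $\theta=-\ln(T-t)\in\mathbb R$ and $k=N+1-\lambda$, and let
\[
(Kf)(\theta)=f(\theta)-k\int_0^\infty e^{-k\theta'}f(\theta-\theta')\,d\theta',\qquad\text{that is,}\qquad K=(k+\partial_\theta)^{-1}\partial_\theta .
\]
Integrating first in $s$, we obtain
\begin{equation}\label{phys}
\int_{\mathbb R}e^{-\lambda\theta}\Big[a_\sigma(\omega K\mu,\chi\mu)+a_1(Ku,\omega u')+(K\bp(u),\omega u')\Big]d\theta\le0 .
\end{equation}
Here $K\mu=K(\chi\mu)-K(\chi\mu^0)$ and $\partial_\theta u=e^{-\theta}u'$. Set
\[
M=e^{-\lambda\theta/2}\chi\mu,\quad M^0=e^{-\lambda\theta/2}\chi\mu^0,\quad Z=e^{-(1+\lambda)\theta/2}u',\quad Y=e^{-(1+\lambda)\theta/2}\partial_t\bp(u).
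\]
Then $|Y|\le L|Z|$ pointwise. Since $\int\|Z\|_{\bV}^2d\theta=\int_{t_0}^T(T-t)^\lambda\|u'\|_{\bV}^2dt$, Proposition \ref{known} gives
\begin{equation}\label{MZ}
\|M\|_{L^2(\mathbb R;\Vs)}+\|Z\|_{L^2(\mathbb R;\bV)}\le C .
\end{equation}
In the rest of this proof a hat denotes the unitary Fourier transform in $\theta$, with dual variable $y$. By Plancherel's theorem, \eqref{phys} becomes
\begin{equation}\label{freq}
\begin{split}
\Re\int\Big[P_N\,a_\sigma(\omega\hat M,\hat M)&+\overline{R_N}\,a_1(\omega\hat Z,\hat Z)\Big]dy\\
&\le\Re\int\Big[P_N\,a_\sigma(\omega\hat M^0,\hat M)-R_N(\hat Y,\omega\hat Z)\Big]dy,
\end{split}
\end{equation}
where
\[
P_N(y)=\frac{\lambda/2+iy}{N+1-\lambda/2+iy},\qquad R_N(y)=\frac1{N+(1-\lambda)/2+iy}.
\]

\emph{Step 2: unweighted regularity in time.} Take $\omega=1$. We have $\Re P_N\ge0$ and $\Re R_N\ge0$ everywhere, and $\Re P_N\ge1/2$ for $|y|\ge N+1$. Let $\theta_0=-\ln(T-t_0)$. Since $K\chi=\chi e^{-k(\theta-\theta_0)}$, the first term on the right of \eqref{freq} equals
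\[
\int_{\theta_0}^\infty e^{-\lambda\theta-k(\theta-\theta_0)}a_\sigma(\mu^0,\mu)\,d\theta\le\frac C{N+1}.
\]
The second term has the same bound, because $|R_N|\le C/(N+1)$. Thus $\int_{|y|\ge N+1}|\hat M|_\sigma^2dy\le C/(N+1)$ for all $N\ge0$. Summing over dyadic ranges and using \eqref{MZ}, we get
\begin{equation}\label{quarter}
\int(1+|y|)^{1/2}|\hat M|_\sigma^2\,dy\le C .
\end{equation}

\emph{Step 3: averaging over $N$.} Now let $\omega$ be the weight \eqref{omega}. The Stieltjes inversion formula gives, for $\Re z>0$,
\[
G(z):=\frac{(z+3)^{1/4}}z=\int_{[0,\infty)}\frac{\varrho(dN)}{N+z},\qquad\varrho=3^{1/4}\delta_0+\frac{(N-3)_+^{1/4}}{\sqrt2\,\pi N}\,dN .
\]
The measure $\varrho$ is positive, and $\int|N+z|^{-1}\varrho(dN)\le\sqrt2\,G(|z|)$. Therefore
\[
\int|P_N|\,\varrho(dN)\le C(1+|y|)^{1/4},\qquad\int|R_N|\,\varrho(dN)\le C .
\]
Since $|a_\sigma(\omega f,f)|\le C_\omega\|f\|_{\Vs}|f|_\sigma$, the bounds \eqref{MZ} and \eqref{quarter} allow us to integrate \eqref{freq} against $\varrho$ and apply Fubini's theorem. Thus \eqref{freq} holds with $P_N,R_N$ replaced by
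\begin{equation}\label{PR}
P(y)=(\tfrac\lambda2+iy)\,G(1-\tfrac\lambda2+iy),\qquad R(y)=G(\tfrac{1-\lambda}2+iy).
\end{equation}
By Lemma \ref{phase}, $|\arg P|\le\varphi_0$ and $|\arg R|\le\varphi_0$. Apply Lemma \ref{sector} to both terms on the left, the second with $\sigma=1$. We find
\begin{align*}
\kappa\int|P|\int_{B_d}\omega|\nabla\hat M|^2dx\,dy\le{}&C\int(1+|y|)^{1/4}\big(\|\hat M\|_{\Vs}+|\omega\hat M^0|_\sigma\big)|\hat M|_\sigma\,dy\\
&+C\int\Big(\|\hat Z\|_{\bV}^2+\|\omega^{1/2}\hat Y\|_{\bH}\|\omega^{1/2}\hat Z\|_{\bH}\Big)dy .
\end{align*}
The bounds for $\omega$ in $L^3$ and $\nabla\omega$ in $L^2$ give $|\omega\mu^0|_\sigma\le C$ and $\|\omega^{1/2}Z\|_{\bH}\le C\|Z\|_{\bV}$. So, by \eqref{MZ} and \eqref{quarter}, the right side is bounded independently of $\varepsilon$. Since $\inf|P|>0$, Plancherel's theorem yields
\[
\int_{t_0}^T(T-t)^{\lambda-1}\int_{B_d}\omega|\nabla\mu|^2dx\,dt=\int_{\mathbb R}\int_{B_d}\omega|\nabla M|^2dx\,d\theta\le C .
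\]
Letting $\varepsilon\to0$ proves \eqref{West}.
\end{proof}

\section{Separation Property}

We prove the upper bound $u\le1-\delta$; the lower bound is symmetric. Put $w=1-u\ge0$, so that
\begin{equation}\label{weq}
\Delta w=\mu-\pi(u)-\beta(u)\ \text{ in }\Omega,\qquad\Delta_\Gamma w_\Gamma=g-\beta_\Gamma(u_\Gamma)\ \text{ on }\Gamma .
\end{equation}
Since $u$ is continuous, it suffices to prove uniform bounds for a.e.\ $t$.

\subsection{The three dimensional case}

\begin{proof}[Proof of Theorem \ref{sep}{\rm(1)}]
\emph{Step 1: the boundary.} Let $t\ge\eta$ be a time at which Lemma \ref{W24} holds. Let $w_\Gamma(t)$ attain its minimum $\epsilon$ at $x_1\in\Gamma$. Since $W^{2,4}(\Gamma)\subset C^{1,1/2}(\Gamma)$, we have $w_\Gamma\le\epsilon+C|x-x_1|^{3/2}$.

If $\sigma=0$, then $\beta_\Gamma(u_\Gamma)$ is bounded in $L^4(\Gamma)$; put $(p,q)=(1/3,4)$. If $\sigma>0$, then $g$ is bounded in $L^5(\Gamma)$, because $\mu_\Gamma$ is bounded in $H^1(\Gamma)$ and $\dn u$ in $L^\infty(\Gamma)$. Hence so is $\beta_\Gamma(u_\Gamma)$; put $(p,q)=(2/7,5)$. In both cases $pq\ge4/3$, and $\beta_\Gamma(1-s)\ge cs^{-p}$ for small $s$, by hypothesis or by (A2). Thus, for a fixed small $\rho_0$ and small $\epsilon$,
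\[
\int_0^{\rho_0}\frac{\rho\,d\rho}{(\epsilon+C\rho^{3/2})^{4/3}}\le C .
\]
The integral tends to infinity as $\epsilon\to0$. So $w_\Gamma\ge\delta_\Gamma>0$ for all $t\ge\eta$. By Lemma \ref{W24} there is $d\in(0,1]$ such that $w\ge\delta_\Gamma/2$ within distance $2d$ of $\Gamma$.

\emph{Step 2: the size of $\mu$ on small cylinders.} Fix $T\ge\eta$ and $x_0\in\Omega$ with
\[
\epsilon:=w(T,x_0)<\tfrac12\min\{\delta_\Gamma,1\}.
\]
Then $B_{2d}(x_0)\subset\Omega$. Write $I_r=(T-r^4,T)$, $B_r=B_r(x_0)$ and $Q_r=I_r\times B_r$. By uniform continuity there is $r_0\le\min\{d,h_0^{1/4}\}$, independent of $T$ and $x_0$, such that $u\ge0$ on $Q_{r_0}$. In particular $\beta(u)\ge0$ there.

For $r\le r_0$ and $r\le\rho\le d$, estimate \eqref{West} gives
\[
\rho\,\langle|\nabla\mu|\rangle_{I_r\times B_\rho}\le C\rho^{(b-1)/2}r^{-2\lambda}.
\]
Apply Poincar\'e's inequality on the balls of radii $r,2r,4r,\dots$ up to $d$, and use the bound for $\mu$ in $L^\infty(\Vs)$. We obtain
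\begin{equation}\label{morrey}
\langle|\mu|\rangle_{Q_r}+r\langle|\nabla\mu|\rangle_{Q_r}\le Cr^{-\alpha},\qquad\alpha:=\frac{1-b}2+2\lambda=0.444<\frac49 .
\end{equation}

\emph{Step 3: the size of $w$ and $\beta(u)$.} Let $\psi$ be smooth and radial, positive in the unit ball and zero outside it, with $\int\psi=1$. Let $\Phi$ be the radial solution of $\Delta\Phi=\psi-8\psi(2\,\cdot)$ that vanishes outside the unit ball. For $0<\rho<1$,
\[
4\pi\rho^2\Phi'(\rho)=-\int_{\rho<|x|<2\rho}\psi\,dx<0,
\]
so $\Phi>0$ in the unit ball. Put $\psi_r=r^{-3}\psi((x-x_0)/r)$ and $\Phi_r=r^{-1}\Phi((x-x_0)/r)$. Then $\Delta\Phi_r=\psi_r-\psi_{r/2}$. Define
\[
W(r)=\Big\langle\int\psi_rw\,dx\Big\rangle_{I_r},\qquad S(r)=\Big\langle\int\Phi_r\,\beta(u)\,dx\Big\rangle_{I_r}\ge0 .
\]
Testing the first equation in \eqref{weq} with $\Phi_r$ and using \eqref{morrey}, we get
\[
W(r)+S(r)\le\Big\langle\int\psi_{r/2}\,w\,dx\Big\rangle_{I_r}+Cr^{2-\alpha}.
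\]
By \eqref{w1} and \eqref{morrey}, the oscillation of $\int\psi_{r/2}w\,dx$ over $I_r$ is at most
\[
\int_{I_r}\int|\nabla\psi_{r/2}||\nabla\mu|\,dx\,dt\le Cr^{2-\alpha}.
\]
Therefore $W(r)+S(r)\le W(r/2)+Cr^{2-\alpha}$. Since $W(r)\to\epsilon$ as $r\to0$, iteration gives
\[
W(r)+S(r)\le\epsilon+Cr^{2-\alpha}\qquad(0<r\le r_0).
\]

Suppose that $r\le r_0$ and $\epsilon\le r^{2-\alpha}$. Then the mean of the nonnegative function $r^{\alpha-2}w+r^\alpha\beta(u)$ over $I_r\times B_{r/2}$ is at most $C$. At some point, therefore, both $w\le Cr^{2-\alpha}$ and $\beta(u)\le Cr^{-\alpha}$. If $r$ is small, monotonicity and \eqref{G3} give
\[
c\,r^{-2(2-\alpha)/7}\le\beta(1-Cr^{2-\alpha})\le Cr^{-\alpha}.
\]
As $\alpha<4/9$, we have $2(2-\alpha)/7>\alpha$. So this is impossible for $r=r_1$, where $r_1\in(0,r_0]$ is small and independent of $T$ and $x_0$. Hence $\epsilon>r_1^{2-\alpha}$.
\end{proof}

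\begin{remark}
The exponent $2/7$ is close to the limit of this computation. For any positive measure $\varrho$ and $y>0$ we have $\arg P\ge\arg P_0$, and $\max\arg P_0=\arcsin(1-\lambda)$. The angle condition therefore forces $1-\lambda<\sqrt{1-b^2}$. This gives $\alpha>(5-\sqrt{17})/2$, and hence $p>(\sqrt{17}-3)/4\approx0.281$.
\end{remark}

\subsection{The two dimensional case}

\begin{proof}[Proof of Theorem \ref{sep}{\rm(2)}]
Fix a time $t\ge\eta$ at which Lemma \ref{W24} holds. We use the same argument twice, first on $\Gamma$ and then in $\Omega$.

On $\Gamma$, take arclength coordinates centred at a minimum point of $w_\Gamma$, and let $m=1$, $F=g$, $\tilde\beta=\beta_\Gamma$. By (A2), $\beta_\Gamma$ satisfies \eqref{G2}. Once $w_\Gamma\ge\delta_\Gamma$ is known, a minimum point of $w$ with $w<\delta_\Gamma/2$ lies at a fixed distance from $\Gamma$. We then take it as the origin, and let $m=2$, $F=\mu-\pi(u)$, $\tilde\beta=\beta$.

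In both cases \eqref{weq} reads $\Delta w=F-\tilde\beta(u)$ in a ball $B_{r_0}\subset\mathbb R^m$ of fixed small radius. The function $w$ has its minimum $\epsilon$ at $0$, and $F$ has an extension that is bounded in $H^{m/2}(\mathbb R^m)$. Let $k_r$ be the Green function of $B_r$ with pole $0$, normalized to have integral $1$. Then $\int k_r\Delta w$ is a positive multiple of $\langle w\rangle_{\partial B_r}-w(0)\ge0$. For $\epsilon<r<r_0$ we have $w\le Cr$ on $B_r$, and we may assume $Cr_0\le1/2$. Hence
\[
0\le\tilde\beta(1-Cr)\le\int k_rF\,dx\qquad(\epsilon<r<r_0).
\]
Lemma \ref{hardy} now gives
\[
\int_\epsilon^{r_0}\frac{\tilde\beta(1-Cr)^2}{r\ln^2r}\,dr\le C .
\]
By \eqref{G2}, this bounds $\epsilon$ from below.
\end{proof}

\section{The Set of Exceptional Times}

\begin{proof}[Proof of Theorem \ref{times}]
The set $\mathcal T$ is closed by Lemma \ref{W24} and bounded by eventual separation. It suffices to estimate its dimension in an interval $I=(\eta,\eta+1)$.

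\emph{Step 1: a dissipation measure.} Put $e(t)=|\mu(t)|_\sigma^2$, $\mu^h(t)=\langle\mu\rangle_{(t,t+h)}$ and $v^h(t)=(u(t+h)-u(t))/h$. By \eqref{w1}, \eqref{w2} and monotonicity,
\[
\frac12\frac d{dt}|\mu^h|_\sigma^2=-\frac1h\big(v^h,\mu(t+h)-\mu(t)\big)\le L\|v^h\|_{\bH}^2 .
\]
Letting $h\to0$, we see that $e(t)-2L\int_\eta^t\|u'\|_{\bH}^2$ agrees a.e.\ with a bounded nonincreasing function on $I$. Hence
\[
\mathfrak m:=-de+(2L+1)\|u'\|_{\bV}^2\,dt
\]
is a finite measure on $I$. It satisfies $\mathfrak m\ge\|u'\|_{\bV}^2dt$, and $e(s)-e(t)\le\mathfrak m([s,t])$ for a.e.\ $s<t$.

Use Lemma \ref{twotime} with $\omega=1$ and $N=0$. The first term of $J$ is $\frac12(e(t)-e(s)+|\mu(t)-\mu(s)|_\sigma^2)$. The second has a nonnegative integral. The integral of the third is at most $L(T-s)\int_s^T\|u'\|_{\bH}^2$ in absolute value. Thus, for $T\in I$ and a.e.\ $s\in(\eta,T)$,
\begin{equation}\label{var}
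\frac1{T-s}\int_s^T|\mu(t)-\mu(s)|_\sigma^2\,dt\le C\,\mathfrak m([s,T]).
\end{equation}

\emph{Step 2: a criterion for separation.} Let $D<\gamma<1$, and suppose that $T\in I$ satisfies
\begin{equation}\label{dens}
\limsup_{h\to0}h^{-\gamma}\,\mathfrak m([T-h,T])<\infty .
\end{equation}
We claim that $T\notin\mathcal T$. Constants may now depend on $T$. Put $\mu_h=\langle\mu\rangle_{(T-h,T)}$, and let $f_h$ be $\mu_h-\mu_{h/2}$ minus its mean over $\Omega$. By \eqref{var}, with a suitable $s\in(T-2h,T-h)$, we have $\|f_h\|_{H^1(\Omega)}\le Ch^{\gamma/2}$ for small $h$.

Moreover, $a_\sigma(\mu_h,z)=-(\langle u'\rangle_{(T-h,T)},z)$ for all $z\in\Vs$, and $\|\langle u'\rangle_{(T-h,T)}\|_{\bV}\le Ch^{(\gamma-1)/2}$. Elliptic regularity gives
\[
\|f_h\|_{H^\ell(\Omega)}\le Ch^{(\gamma-1)/2},\qquad\ell=3\ \text{ if }\sigma>0,\qquad\ell=5/2\ \text{ if }\sigma=0 .
\]
For $\sigma>0$ this is the $H^3$ estimate for the bulk--surface problem with data in $H^1(\Omega)\times H^1(\Gamma)$, see \cite[Corollary A.1]{MZ05}. For $\sigma=0$ it is the standard estimate for the Neumann problem with such data.

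Note that $D=(n-2)/(2(\ell-1))$. For $D<\vartheta<\gamma$ we thus have $1+\vartheta(\ell-1)>n/2$, and
\[
\|f_h\|_{C(\overline\Omega)}\le C\|f_h\|_{H^1(\Omega)}^{1-\vartheta}\|f_h\|_{H^\ell(\Omega)}^{\vartheta}\le Ch^{(\gamma-\vartheta)/2}.
\]
This is summable over $h=2^{-j}$. The means of $\mu_h$ are bounded, so the sequence $\mu_{2^{-j}}$ is bounded in $C(\overline\Omega)$.

As $t\to T$, we have $u(t)\to u(T)$ uniformly and weakly in $\bV$. Since $\bb(u(t))$ is bounded in $\bH$, Fatou's lemma shows that $\bb(u(T))\in\bH$, and then $\bb(u(t))\to\bb(u(T))$ weakly in $\bH$. Average \eqref{w2} over $(T-2^{-j},T)$ and pass to the limit along a subsequence. We obtain
\[
a_1(u(T),z)+\big(\bb(u(T))+\bp(u(T)),z\big)=(\mu_*,z)\qquad\text{for all }z\in\bV,
\]
with $\mu_*\in L^\infty(\Omega)\times L^\infty(\Gamma)$. Choose $r_*<1$ such that $\beta+\pi$ and $\beta_\Gamma+\pi_\Gamma$ exceed $\|\mu_*\|_\infty$ on $[r_*,1)$. Taking $z=(u(T)-r_*)_+$ gives $u(T)\le r_*$. The lower bound is symmetric, and the claim follows.

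\emph{Step 3: covering.} By Step 2, condition \eqref{dens} fails at each $T\in\mathcal T\cap I$. Given $\Lambda>0$, every such $T$ is therefore the centre of arbitrarily short intervals $[T-h,T+h]\subset I$ of $\mathfrak m$-measure at least $\Lambda h^\gamma$. Vitali's covering lemma gives $\mathcal H^\gamma(\mathcal T\cap I)\le C\mathfrak m(I)/\Lambda$. Let $\Lambda\to\infty$, and then $\gamma\downarrow D$.
\end{proof}

\appendix
\section{Auxiliary Lemmas}

\begin{lemma}\label{phase}
For $\lambda=0.032$, the functions \eqref{PR} satisfy $|\arg P|,|\arg R|\le\frac\pi2-0.244$ on $\mathbb R$.
\end{lemma}

\begin{proof}
By symmetry we may take $y>0$. Then $\arg R\le0$ and
\[
\frac\pi2-|\arg R|=\arctan\frac{0.484}y+\frac14\arctan\frac y{3.484}.
\]
The first term decreases and the second increases. Evaluating each at the unfavourable endpoint of $(0,1.9]$, $[1.9,4]$, $[4,10]$ and $[10,\infty)$ gives the lower bounds $0.249$, $0.245$, $0.261$ and $0.308$.

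Next,
\[
\arg P=\arctan\frac y{0.016}-\arctan\frac y{0.984}+\frac14\arctan\frac y{3.984}\ge0 .
\]
With $x=y/0.984$ and $a=0.016/0.984$, this gives
\[
\frac\pi2-\arg P\ge\arctan\frac ax+\phi(x),\qquad\phi(x):=\arctan x-\frac14\arctan\frac x4 .
\]
The function $\phi$ increases and $\phi(0.3)>0.27$, which settles $x\ge0.3$. For $x\le0.3$,
\[
\arctan x-\arctan(0.93x)\ge\frac{0.07x}{1.09}\ge\frac x{16},
\]
so $\phi(x)\ge\arctan(0.93x)$. The addition formula for the tangent shows that $\arctan A+\arctan B\ge2\arctan\sqrt{AB}$ when $A,B>0$ and $AB<1$. Hence
\[
\frac\pi2-\arg P\ge2\arctan\sqrt{0.93a}>0.2447 .\qedhere
\]
\end{proof}

\begin{lemma}\label{hardy}
Let $m\in\{1,2\}$ and $0<r_0<1$. Let $k_r$ be the Green function of $B_r\subset\mathbb R^m$ with pole $0$, normalized to have integral $1$. For $F\in H^{m/2}(\mathbb R^m)$, the function $f(r)=\int k_rF\,dx$ satisfies
\[
\int_0^{r_0}\frac{|f(r)|^2}{r\ln^2r}\,dr\le C(r_0)\|F\|_{H^{m/2}}^2 .
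\]
\end{lemma}

\begin{proof}
Up to a constant factor, the Fourier transform $\hat k_1(\zeta)$ is $(1-\cos\zeta)/\zeta^2$ for $m=1$ and $(1-J_0(|\zeta|))/|\zeta|^2$ for $m=2$, where $J_0$ is the Bessel function. Thus $|\zeta\cdot\nabla\hat k_1(\zeta)|\le Cj(|\zeta|)$, with $j(s)=\min\{s,1/s\}$. By the Cauchy--Schwarz inequality,
\[
|rf'(r)|^2\le C\Big(\int|\hat F(\zeta)|\,j(r|\zeta|)\,d\zeta\Big)^2\le C\int|\hat F(\zeta)|^2|\zeta|^mj(r|\zeta|)\,d\zeta .
\]
Hence $\int_0^{r_0}|rf'|^2dr/r\le C\|F\|_{H^{m/2}}^2$. Also $|f(r_0)|\le C(r_0)\|F\|_{L^2}$. Now apply Hardy's inequality to $f-f(r_0)$ in the variable $\ln(r_0/r)$.
\end{proof}

\end{document}
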